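# ALL REGULAR SOLUTIONS OF THE YANG-BAXTER EQUATION IN PRODUCTS OF TEMPERLEY-LIEB ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all regular solutions of the Yang-Baxter equation in a tensor product of any number of Temperley-Lieb algebras, for loop weights that are real and larger than 1, or generic. Okubo's matrix ansatz is the case of two factors. As a consequence, three or more symmetrically coupled $q$-state Potts models with $q>1$, $q\ne4$, have no non-trivial solution other than the decoupled and the locked one.

&nbsp;

The Yang-Baxter equation (YBE)
$$R_1(\theta)\,\bar R_2(\theta')\,R_1(\theta'')=\bar R_2(\theta'')\,R_1(\theta')\,\bar R_2(\theta),\qquad \theta'=\theta+\theta'', \tag{1}$$
written here for two families of operators, covers both vertex models and the star-triangle relation of spin models [1]. Okubo [2] studied it on the space $V$ of $n\times n$ matrices, through the triple product $P_1\,yzx+P_2\,xzy+A\langle y|z\rangle x+C\langle z|x\rangle y$ with $\langle x|y\rangle={\rm Tr}\,xy$. If $b_j,b^j$ are dual bases of $V$, this is the operator $C+P_1U+P_2U'+A\,UU'$, where
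$$U(x\otimes y)=\sum_j xb^j\otimes b_jy,\qquad U'(x\otimes y)=\sum_j b^jx\otimes yb_j .$$
On $V^{\otimes3}$ the pairs $(U_{12},U'_{23})$ and $(U'_{12},U_{23})$ generate two commuting Temperley-Lieb algebras of loop weight $n$.

Okubo found three families of solutions. Martins and Nienhuis [3] obtained them from the algebraic relations and connected them with work of Au-Yang and Perk [4] on the Domany-Riedel model. Fendley and Jacobsen [5] used one of them to solve two coupled Potts models. With more factors, special families are known: the Fuss-Catalan solutions of Di Francesco [6], and the $su(2^m)$, $o(2^m)$ and $sp(2^m)$ spin ladders [7]. Poncini and Rasmussen [8] classified the integrable singly generated planar algebras, where the ansatz has three terms. For three coupled Potts models, Dotsenko, Jacobsen, Lewis and Picco [9] found a critical point and raised the hope of an exact solution. We know of no classification for three or more factors.

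In this note we solve Eq. (1) for an arbitrary number $k$ of factors, with independent loop weights. This is a system of $5^k$ functional equations for $2^{k+1}$ functions. The indecomposable solutions all turn out to belong to known families. The new result is that there are no others.

Let $K$ be a set of $k$ *colours*. To each colour $a$ we attach the algebra with relations
$$e_i^2=n_ae_i,\qquad e_1e_2e_1=e_1,\qquad e_2e_1e_2=e_2$$
and basis $1,e_1,e_2,e_1e_2,e_2e_1$. Eq. (1) is read in the tensor product of these algebras. Let $\mathcal A_K$ be the commutative algebra generated by symbols $e^a$ with $(e^a)^2=n_ae^a$. For $y\in\mathcal A_K$, let $y_1$ and $y_2$ be its images under $e^a\mapsto e^a_1$ and $e^a\mapsto e_2^a$. For $S\subseteq K$ put
$$E^S=\prod_{a\in S}e^a,\qquad n_S=\prod_{a\in S}n_a,\qquad d_S=\prod_{a\in S}(n_a^2-1).$$
For $y=\sum y_SE^S$ define
$$y[S]=\sum_{T\subseteq S}n_Ty_T,\qquad y^*=\sum_S y_SE^{K\setminus S}.$$
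The $y[S]$ are the eigenvalues of $y$, and they are multiplicative in $y$. Checking one colour at a time gives
$$n_K\,y^*[K]=\sum_S d_{K\setminus S}\,y[S],\qquad y_1z_2E_1^K=(yz^*)_1E_2^KE_1^K . \tag{2}$$

We assume throughout:

**(W)** *All $n_a$ are non-zero, and no non-empty subfamily of the $2^k$ numbers $d_S$ has sum zero.*

This holds whenever all $n_a$ are real and larger than 1. It also holds for all complex weights outside finitely many hypersurfaces. It implies $n_S^2=\sum_{T\subseteq S}d_T\neq1$ for $S\ne\emptyset$.

Our ansatz is the most general one,
$$R(\theta)=\sum_S f_S(\theta)E^S,\qquad \bar R(\theta)=\sum_S g_S(\theta)E^S .$$
A solution is *regular* if it is analytic near $0$ and $R(0)=\bar R(0)=1$. As in [2], $f,f',f''$ denote values at $\theta,\theta',\theta''$. A dot denotes a derivative.

Consider the basis word with $e_1$ in the colours of $X$, $e_2$ in those of $Y$, $e_1e_2$ in those of $P$, $e_2e_1$ in those of $Q$, and $1$ elsewhere. Its coefficient in Eq. (1) is
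$$\sum_{\substack{S\cup U=X\\ T\subseteq S\cap U}}n_{(S\cap U)\setminus T}\,f_{P\cup S}\,g'_{P\cup Q\cup Y\cup T}\,f''_{Q\cup U}=\sum_{\substack{S\cup U=Y\\ T\subseteq S\cap U}}n_{(S\cap U)\setminus T}\,g_{P\cup S}\,f'_{P\cup Q\cup X\cup T}\,g''_{Q\cup U}. \tag{3}$$
The word $1$ shows that $f_\emptyset/g_\emptyset$ is multiplicative in $\theta$. We therefore may, and do, normalize $f_\emptyset=g_\emptyset=1$.

To list the solutions, let $s_n(\theta)$ solve $\dot s=1+ns+s^2$, $s(0)=0$. Explicitly,
$$s_n=\frac{\sinh\varphi}{\sinh(\gamma-\varphi)}\quad(n=2\cosh\gamma,\ \varphi=\theta\sinh\gamma),\qquad s_{\pm2}=\frac{\theta}{1\mp\theta}.$$
Let $B_1,\dots,B_m$ be disjoint non-empty sets of colours. The elements $\varepsilon_j=E^{B_j}$ behave as single colours of weights $\nu_j=n_{B_j}$.

**Solution (I)**

Here $m=1$ and $R=\bar R=1+s_{\nu_1}(\theta)\,\varepsilon_1$.

**Solution (II)**

Here $m=2$, $\nu_1=\nu_2=n$ with $n^2\neq2,4$, and
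$$R=\bar R=1+s_n(\varepsilon_1+\varepsilon_2)-s_n\frac{\cosh(\gamma-\varphi)}{\cosh(2\gamma-\varphi)}\,\varepsilon_1\varepsilon_2 .$$

**Solution (III)**

Here $m\ge2$ and all $\nu_j=2$. With $\Pi=\prod_j(1-\varepsilon_j)$,
$$R=\bar R=1+s_2(1-\Pi).$$

**Solution (IV)**

Here $m\geq3$ and all $\nu_j=2$. With $\kappa=2^{m-1}-(-1)^m$,
$$R=\bar R=1+s_2(1-\Pi)+\frac{(-1)^ms_2}{\kappa-\theta}\,\varepsilon_1\cdots\varepsilon_m .$$

**Solution (V)**

Here $m\ge2$, $\nu_1^2=\nu_m^2=p+1$ with $p\ne1$, and $\nu_j^2=p$ for $1<j<m$. With $x=e^\theta$ and $\pi_j=\varepsilon_j/\nu_j$,
$$R=1+\sum_{j=1}^{m-1}x^{j-1}(x-1)\,\pi_1\cdots\pi_j+\frac{(p+1)x^{m-1}(x-1)}{p-x}\,\pi_1\cdots\pi_m .$$
$\bar R$ is the same expression with the order of $\pi_1,\dots,\pi_m$ reversed.

**Solution (VI)**

Here $R=e^{\theta H}$ and $\bar R=e^{\theta\bar H}$, where $H$ and $\bar H$ involve disjoint sets of colours. Either may be zero.

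In each solution we may multiply $\theta$ by a non-zero constant. We may also replace $(\varepsilon_j,\nu_j)$ by $(-\varepsilon_j,-\nu_j)$, which preserves the relations. We call a product of such solutions on disjoint sets of colours *standard*.

**Theorem.** *Under (W), for every $k$, the normalized regular solutions of Eq. (1) are exactly the standard ones.*

Solution (I) is the Temperley-Lieb solution [1], and (V) is the Fuss-Catalan solution [6]. Both are verified in Lemma 2. Solution (II) is Solution (I) of [2] with $\beta=-\lambda^4$; for arbitrary $n$ it is Eq. (6) of [3].

For weight 2 the algebra acts faithfully on $(\mathbb C^2)^{\otimes3}$, with $1-\varepsilon_j$ acting as the flip. Then $\Pi$ is the flip of two copies of $\mathbb C^{2^m}$. The element $\varepsilon_1\cdots\varepsilon_m$ is the contraction with a form that is symmetric for even $m$ and skew for odd $m$. So (III) and (IV) are Yang's solution and the rational orthogonal or symplectic solution [10], as used in [7].

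In (VI), $R_1$ commutes with $\bar R_2$, and Eq. (1) is immediate. Hence all standard pairs solve the YBE, and we turn to the converse.

Let $F=\{S:f_S\not\equiv0\}$ and $G=\{S:g_S\not\equiv0\}$. Setting $e^a=0$ for $a\notin J$ *restricts* a solution to a solution on $J$. Exchanging the indices $1\leftrightarrow2$ and $\theta\leftrightarrow\theta''$ shows that $(\bar R,R)$ is again a solution. We refer to this as *symmetry*.

**Lemma 1.** *Let $(R,\bar R)$ be a regular solution.*

*(a) It extends meromorphically to $\mathbb C$.*

*(b) $R(\theta)R(-\theta)=\bar R(\theta)\bar R(-\theta)=1$.*

*(c) Each ratio $R[S]/\bar R[S]$ is an exponential $e^{c\theta}$.*

*(d) If no member of $F$ meets a member of $G$, the solution is of type (VI).*

*Proof.* (a) Put $\theta''=\theta$ in Eq. (3) for the words $E_1^S$ and $E_2^S$. We get two linear equations for $f_S(2\theta)$ and $g_S(2\theta)$, with determinant $\pm(1-f_S^2g_S^2)\not\equiv0$. The only other values at $2\theta$ that occur belong to smaller sets. Induction on $|S|$ and repeated doubling give the extension.

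(b) At $\theta'=0$, Eq. (1) equates an expression in the $e_1^a$ with one in the $e_2^a$. Both are therefore scalars, equal to 1 by the normalization.

(c) On the module spanned by $e_1$ and $e_2e_1$, each generator has eigenvalues $0$ and $n_a$. Take this module for $a\in S$, and $e_1=e_2=0$ for the other colours. Then $y_1$ and $y_2$ both have determinant $\prod_{T\subseteq S}y[T]$. The determinant of Eq. (1) shows that $\prod_{T\subseteq S}R[T]/\bar R[T]$ is multiplicative in $\theta$. Now use induction on $|S|$.

(d) Here $R_1$ commutes with $\bar R_2$. The argument of (b) gives $RR''=R'$ and $\bar R\bar R''=\bar R'$. ∎

Call $J\subseteq K$ *active* if it contains a member of $F$ and a member of $G$ that meet. A *cell* is a minimal active set. By Lemma 1(d), a restriction to a set containing no cell is of type (VI), so it has no poles. In a standard solution, the cells are the sets $B_j$ of the factors (I)–(IV) and the full colour sets of the factors (V).

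**Lemma 2.** *If $K$ is a cell, the solution is (I) or (V), with $\bigcup B_j=K$. Conversely, (I) and (V) are solutions.*

*Proof.* If $S\in F$ and $T\in G$ meet, then $S\cup T=K$. Put $\hat g_X=g_{K\setminus X}$ and $\hat G=\{X:\hat g_X\not\equiv0\}$. Then every $S\in F$ is comparable with every $X\in\hat G$, and $X\subsetneq S$ for at least one pair. Define
$$\alpha_X=\sum_{Z\subsetneq X}n_Z\,\hat g_Z,\qquad \beta_X=\sum_{S\supsetneq X}n_{K\setminus S}\,f_S .$$

In a non-zero term of Eq. (3), the middle set and an outer set cover $K$ whenever they meet. We apply this to words that involve all colours. If $P\neq\emptyset=Q$, it forces the first set on the left to be $P\cup X$, and similarly on the right. If $P=Q=\emptyset$, the terms on the left with $T=\emptyset$ add up to $\hat g'_X(RR'')_X$, and the others have $S=U=X$. Also $(RR'')_X=f'_X$ for $X\neq K$, because proper restrictions are of type (VI). We obtain
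$$f_S\,\big(\bar R^*(\theta')R(\theta'')\big)_X=\hat g_X\,\big(R^*(\theta')\bar R(\theta'')\big)_{K\setminus S}\qquad(X\subsetneq S), \tag{4}$$
$$f_Xf''_X\,\alpha'_X=\hat g_X\hat g''_X\,\beta'_X\qquad(X\neq\emptyset,K), \tag{5}$$
$$f'_K=(RR'')_K+f_Kf''_K\,\alpha'_K . \tag{6}$$

We claim that $\beta_X\not\equiv0$ if $X\in\hat G$ lies properly inside a member of $F$. Apply the first identity of (2), in the colours $K\setminus X$, to $\sum_{L\ne\emptyset}f_{X\cup L}E^L$. By comparability this gives
$$n_K\beta_X=\sum_{L\subseteq K\setminus X}d_{K\setminus(X\cup L)}\big(R[X\cup L]-R[X]\big).$$
All eigenvalues except possibly $R[K]$ are exponentials. If $\beta_X\equiv0$, then $R[K]$ is a linear combination of exponentials. By Lemma 1(b) it is a unit in a ring of Laurent polynomials, and hence a single exponential. Linear independence of exponentials and (W) now force $R[X\cup L]=R[X]$ for all $L$. Then no member of $F$ properly contains $X$, which proves the claim. By symmetry, $\alpha_S\not\equiv0$ if $S\in F$ properly contains a member of $\hat G$.

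Eq. (5) now gives the following equivalence for $X\ne\emptyset,K$. The set $X$ is in $F$ and properly contains a member of $\hat G$ if and only if it is in $\hat G$ and lies properly inside a member of $F$. A maximal member of $F$ that properly contains a member of $\hat G$ must therefore be $K$. Similarly $\emptyset\in\hat G$. The equivalence then gives $F=\hat G$, so this family is a chain
$$\emptyset=C_0\subsetneq C_1\subsetneq\dots\subsetneq C_m=K .$$
Put $B_j=C_j\setminus C_{j-1}$ and $\rho_j=n_{C_j}$.

Let $m=1$, and write $f=f_K$, $n=n_K$. Eq. (4) gives $g_K=tf$ with a constant $t\neq0$. Eq. (6) and its symmetric partner give
$$f'(1-tff'')=f+f''+nff''=f+f''+ntff''.$$
So $t=1$, and $f$ obeys the addition law of $s_n$. This is Solution (I).

Let $m\geq2$. Write $R[C_j]=e^{c_j\theta}$ for $j<m$ and $\bar R[K\setminus C_j]=e^{\bar c_j\theta}$ for $j>0$. For $0<j<m$ put $t_j=c_j-c_{j-1}$ and $\bar t_j=\bar c_j-\bar c_{j+1}$. These are non-zero, since
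$$f_{C_j}=\frac{e^{c_{j-1}\theta}(e^{t_j\theta}-1)}{\rho_j},\qquad \hat g_{C_j}=\frac{\rho_j}{n_K}\,e^{\bar c_{j+1}\theta}(e^{\bar t_j\theta}-1).$$
Take $S=K$ in Eq. (4), multiply by $n_X$, and sum over $X\subseteq C_j$. This gives
$$\alpha_{C_{j+1}}=\bar R^*[C_j]=\xi_j\,f_K\,e^{-c_j\theta}\qquad(0\le j<m)$$
with constants $\xi_j$, which are non-zero by the claim. In particular $g_K=\xi_0f_K$. By symmetry, $\beta_{C_{j-1}}$ is a non-zero multiple of $g_Ke^{-\bar c_j\theta}$. Eq. (5) at $X=C_j$ then gives $\bar t_j=t_j$.

From $\rho_j\hat g_{C_j}=\alpha_{C_{j+1}}-\alpha_{C_j}$ we get
$$n_K\,e^{-c_{m-1}\theta}f_K=\frac{\rho_j^2\,(e^{t_j\theta}-1)}{\xi_j-\xi_{j-1}e^{t_j\theta}}\qquad(0<j<m). \tag{7}$$
The left side is independent of $j$ and vanishes at $0$. So $\xi_j\neq\xi_{j-1}$, and comparing zeros gives $t_j=\pm t_1$.

Suppose $t_{j+1}=-t_j$. Letting $e^{t_j\theta}\to0$ in the formulas for $j$ and $j+1$ gives $\rho_j^2/\xi_j=\rho_{j+1}^2/\xi_j$. Then $\nu_{j+1}^2=1$, contrary to (W). Hence all $t_j$ are equal, and we scale them to 1.

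Comparing poles in Eq. (7) shows that $p=\xi_j/\xi_{j-1}$ is independent of $j$. The limit $x=e^\theta\to0$ gives $\nu_j^2=p$ for $1<j<m$. Eq. (7) with $j=1$ gives
$$\bar R[K]=x^{m-1}\Big(1+\nu_1^2\,\frac{x-1}{p-x}\Big),$$
and Lemma 1(b) forces $\nu_1^2=p+1$. By symmetry $\nu_m^2=p+1$ and $f_K=g_K$. This is Solution (V).

For the converse, words that miss a colour are satisfied because proper restrictions are of type (VI). Words with $P,Q\neq\emptyset$ have no non-zero terms, since $F$ and $G$ are chains. Eq. (3) is invariant under $P\leftrightarrow Q$, $\theta\leftrightarrow\theta''$. So only Eqs. (4)–(6) and the symmetric partner of (6) remain. For (I) they reduce to the addition law.

For (V), put $y=e^{\theta''}$. One has $\alpha_{C_{j+1}}=g_K(p/x)^j$. Both sides of Eq. (4) then equal $f_S\hat g_Xg'_K/g_K$. For $X=C_j$, both sides of Eq. (5) equal $(x-1)(y-1)g'_K/(p+1)$. Eq. (6) becomes the identity
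$$(pxy-1)(p-x)(p-y)-(px-1)(py-1)(p-xy)=p(p+1)(x-1)(y-1)(xy-1). \quad∎$$

To see how cells fit together, we evaluate the YBE at a pole. This device is familiar from crossing and fusion arguments [11]. Call $W$ *$\theta_0$-minimal* if it is minimal among the sets $S$ for which $f_S$ or $g_S$ has a pole at $\theta_0$. By Lemma 1(c), both $f_W$ and $g_W$ then have a pole there. By Lemma 2, every cell is $\theta_0$-minimal for some $\theta_0$.

For $L\subseteq K\setminus W$ define the *slices over $W$*,
$$R^L=\sum_{S\subseteq W}f_{L\cup S}E^S,\qquad \bar R^L=\sum_{S\subseteq W}g_{L\cup S}E^S .$$
The operation $*$ on slices is taken in $\mathcal A_W$.

**Lemma 3.** *Let $W$ be $\theta_0$-minimal, and take slices over $W$.*

*(a) $R^L(\theta)\,\bar R^L(\theta+\theta_0)^*$ is a scalar.*

*(b) The coefficient of $E^S$ in $R^\emptyset(\theta)\,\bar R^L(\theta+\theta_0)^*$ vanishes if $(W\cup L)\setminus S$ contains no $\theta_0$-minimal set.*

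*Proof.* The element $E_1^SE_2^WE_1^W$ is the word with $e_1$ on $S$ and $e_2e_1$ on $W\setminus S$. Complete it by $e_1e_2$ on $L$ for (a), and by $e_2$ on $L$ for (b). Fix a generic $\theta$.

By Eq. (2), the left side of Eq. (3) is $f_W(\theta'')$ times the coefficient of $E^S$ in $R^L(\theta)\bar R^L(\theta')^*$, respectively $R^\emptyset(\theta)\bar R^L(\theta')^*$, plus terms regular at $\theta''=\theta_0$.

On the right side, the only $g''_U$ that occur have $U\subseteq W\setminus S$, respectively $U\subseteq(W\cup L)\setminus S$. These are regular at $\theta_0$ if $S\neq\emptyset$, respectively under the hypothesis of (b). Since $f_W$ has a pole, the coefficient must vanish at $\theta''=\theta_0$. ∎

**Lemma 4.** *(a) If $W$ is the only $\theta_0$-minimal set, the solution is the product of its restrictions to $W$ and $K\setminus W$.*

*(b) Distinct $\theta_0$-minimal sets are disjoint.*

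*(c) Distinct cells are disjoint.*

*Proof.* (a) By Lemma 3(b), $R^\emptyset(\theta)\bar R^L(\theta+\theta_0)^*$ is a scalar for every $L$. Since $R^\emptyset$ is invertible, this scalar is non-zero for $L=\emptyset$, and every $\bar R^L$ is proportional to $\bar R^\emptyset$. Comparing constant terms gives $\bar R^L=g_L\bar R^\emptyset$. By symmetry $R^L=f_LR^\emptyset$.

(b) Suppose that some distinct $\theta_0$-minimal sets $W,\tilde W$ meet. Choose such a pair with $D=\tilde W\setminus W$ as small as possible. Put $C=W\cap\tilde W$ and $B=W\setminus\tilde W$.

For $L\subsetneq D$, the set $W$ is the only $\theta_0$-minimal subset of $W\cup L$. Indeed, another one would either meet $W$, against our choice, or lie properly inside $\tilde W$. So (a) gives $R^L=f_LR^\emptyset$ and $\bar R^L=g_L\bar R^\emptyset$ for the slices over $W$.

For $L\subseteq D$, let $y^L,z^L\in\mathcal A_C$ be the images of $R^L(\theta)$ and $\bar R^L(\theta+\theta_0)^*$ under $e^b\mapsto0$, $b\in B$. By Lemma 3(a) every $y^Lz^L$ is a scalar, and $y^\emptyset z^\emptyset\ne0$.

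Now apply Lemma 3(b) to $\tilde W$, with $B$ in place of $L$. The product occurring there is
$$\Big(\sum_{L\subseteq D}y^LE^L\Big)\Big(\sum_{M\subseteq D}z^ME^{D\setminus M}\Big).$$
For $\emptyset\neq Z\subseteq C$, its coefficient of $E^{D\cup Z}$ vanishes, because $(\tilde W\cup B)\setminus(D\cup Z)=W\setminus Z$. Hence
$$\sum_{M\subseteq L\subseteq D}n_{L\setminus M}\,y^Lz^M$$
is a scalar. The terms with $L\neq D$ are scalars, and so is the term $L=M=D$. The remaining terms add up to
$$y^Dz^\emptyset\sum_{M\subsetneq D}n_{D\setminus M}\,g_M(\theta+\theta_0).$$
The function $\sum_{M\subsetneq D}n_{D\setminus M}g_M$ equals $n_D$ at $0$, so it is not identically zero. Thus $y^Dz^\emptyset$ is a scalar, and $y^D$ is proportional to $y^\emptyset$. This gives $f_{\tilde W}=f_Df_C$, which has no pole at $\theta_0$, a contradiction.

(c) Suppose that distinct cells $J,\tilde J$ meet, and let $J$ be $\theta_0$-minimal. Restrict to $J\cup\tilde J$. By (b), any other $\theta_0$-minimal set lies in $\tilde J\setminus J$, where there are no poles. So (a) gives $f_{\tilde J}=f_{J\cap\tilde J}\,f_{\tilde J\setminus J}$. This function is entire, contrary to Lemma 2. ∎

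We need one more comparison. Let $K=J\sqcup D$. Suppose that two solutions have the same slices over $J$ for all $L\subsetneq D$, and that their slices at $L=D$ differ by $\Delta$ and $\bar\Delta$. Let $S,U$ be non-empty proper subsets of $D$. In the colours of $D$ take the word
$$X=S\cap U,\qquad P=S\setminus U,\qquad Q=U\setminus S,\qquad Y=D\setminus(S\cup U).$$
Subtracting the two equations leaves one term on each side:
$$R^S_1(\theta)\,\bar\Delta_2(\theta')\,R^U_1(\theta'')=\bar R^{D\setminus S}_2(\theta'')\,\Delta_1(\theta')\,\bar R^{D\setminus U}_2(\theta). \tag{8}$$

**Lemma 5.** *Let $K=J\sqcup D$, and suppose that the slices over $J$ satisfy $R^L=f_LR^\emptyset$ and $\bar R^L=g_L\bar R^\emptyset$ for all $L\subsetneq D$. If $F$ and $G$ each contain a non-empty proper subset of $D$, the solution is the product of its restrictions to $J$ and $D$.*

*Proof.* Compare with that product, so that $\Delta$ and $\bar\Delta$ have no constant term. Suppose $\bar\Delta\not\equiv0$, and take $U=S\in F$ in Eq. (8). Since $R^\emptyset$ is invertible, we get
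$$R^\emptyset_1(\theta)\,\bar\Delta_2(\theta')\,R^\emptyset_1(\theta'')=c\,\bar R^\emptyset_2(\theta'')\,\Delta_1(\theta')\,\bar R^\emptyset_2(\theta)$$
with a scalar function $c\not\equiv0$. Let $Z$ be minimal such that $\Delta_Z$ or $\bar\Delta_Z$ is non-zero. Then $Z\neq\emptyset$. The words $E_2^Z$ and $E_1^Z$ give
$$\bar\Delta'_Z=c\,g_Zg''_Z\,\Delta'_Z,\qquad f_Zf''_Z\,\bar\Delta'_Z=c\,\Delta'_Z .$$
Since $f_Zf_Z''g_Zg_Z''$ vanishes at $\theta=0$, it is not identically 1. So $\Delta_Z=\bar\Delta_Z=0$, a contradiction. Thus $\bar\Delta=0$, and by symmetry $\Delta=0$. ∎

**Proof of the Theorem.** Take a non-standard solution with $|K|$ minimal. Its proper restrictions are standard, so it is not a product over a non-trivial partition of $K$. By Lemmas 1(d) and 2 there is a cell, and $K$ is not one. If there were only one cell, every set with a pole would contain it, and Lemma 4(a) would give a product. So there are at least two cells, and they are disjoint.

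*Step 1. Every cell is of type (I).* Let $J$ be a cell of type (V), and put $D=K\setminus J$. For $L\subsetneq D$, the cell $J$ is a factor of the standard restriction to $J\cup L$. The set $D$ contains a cell. Unless $D$ is itself a cell of type (I), both $F$ and $G$ contain non-empty proper subsets of $D$, and Lemma 5 gives a product.

If $D$ is a cell of type (I), it is the only cell of $D\cup L$ for each $L\subsetneq J$, and so it is a factor of that restriction. Lemma 5 with $J$ and $D$ exchanged again gives a product.

*Step 2. Every $S\in F\cup G$ contains each cell that it meets.* Suppose that $\emptyset\neq S\cap J\neq J$ for a cell $J$. This is impossible in a standard solution, so $S\cup J=K$. Then $S$ contains another cell $\tilde J$, and $S\neq K$.

The restriction to $S$ is standard. In Solutions (I)–(IV), every proper union of cells has a non-zero coefficient. Hence $S\setminus\tilde J\in F\cup G$. This set meets $J$ in the same way as $S$, and $(S\setminus\tilde J)\cup J\ne K$, a contradiction.

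*Step 3. The cells cover $K$.* Otherwise let $D$ be their union and $J=K\setminus D$. If $L\subsetneq D$ is a union of cells, the standard restriction to $J\cup L$ is a product over $J$ and $L$. For any other $L\subsetneq D$, both slices vanish by Step 2. Lemma 5 gives a product.

We may now treat each cell as one colour, and we let $k\ge2$ be the number of cells. Each $f_a=g_a$ is a rescaled $s_{n_a}$.

We record a consequence of Eq. (3). Suppose that $R=\bar R$, $f_L\not\equiv0$, $a\notin L$ and $f_a=s_n$. The word $P=L$, $X=\{a\}$ shows that $w=f_{L\cup\{a\}}/f_L$ obeys $w'(1-ws_n'')=w+s_n''+nws_n''$. Differentiating at $\theta''=0$ gives
$$\dot w=1+nw+w^2. \tag{9}$$

*Step 4. Two colours $a,b$.* Compare with the product solution in Eq. (8), taking $J=\emptyset$. The choice $S=\{a\}$, $U=\{b\}$ gives $\bar\Delta=\Delta$. Thus $R=\bar R$, and $\Delta\not\equiv0$. The choice $S=U=\{a\}$ then gives $f_af_a''=f_bf_b''$, so $f_b=\pm f_a$. By the differential equation for $s_n$, we have $n_b=\pm n_a$ with the same sign. After a sign change and a rescaling, $f_a=f_b=s_n$.

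The function $w=f_{\{a,b\}}/s_n$ is regular at $0$, and by Eq. (9) it is determined by $w_0=w(0)$. We have $R[K]=1+2ns_n+n^2s_nw$. Lemma 1(b) at order $\theta^2$ reads
$$4+3nw_0+2w_0^2=(2+nw_0)^2 .$$
The root $w_0=0$ gives the product. The other root requires $n^2\neq2$ and is $w_0=n/(2-n^2)$. It gives Solution (II) for $n^2\neq4$ and Solution (III) for $n^2=4$. So there is no counterexample with $k=2$.

*Step 5. Three or more colours.* Join two colours by an edge if the restriction to them is not a product. In a factor of type (II), (III) or (IV), all colours are joined to each other.

Suppose the graph is disconnected. Write $K=J\sqcup D$ with $J\neq\emptyset$, $|D|\geq2$, and no edge between $J$ and $D$. No factor of a proper restriction of types (I)–(IV) meets both parts, so Lemma 5 gives a product. The graph is therefore connected.

Suppose that a proper restriction has a factor of type (II) or (IV), on a set $W$. The top coefficient of this factor has a pole $\theta_0$ at which its other coefficients are regular, namely at $\cosh(2\gamma-\varphi)=0$ or at $\theta=\kappa$. By connectedness, some $c\notin W$ is joined to some $a\in W$. By Step 4, $f_c=\pm f_a$ is regular at $\theta_0$. By Lemma 4(b), $W$ is then the only $\theta_0$-minimal subset of $W\cup\{c\}$. Lemma 4(a) shows that $c$ is not joined to $a$, a contradiction.

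So every edge is of type (III). After sign changes and a rescaling, all weights are 2 and all $f_a$ equal $s=s_2$.

If the graph is not complete, there are colours $a,b,c$ with $b$ joined to $a$ and $c$, but $a$ not joined to $c$. This cannot occur in a standard solution, so $K=\{a,b,c\}$. The coefficients of $\{a,b\}$ and $\{b,c\}$ are $-s$, and that of $\{a,c\}$ is $s^2$. Eq. (3) with $X=\{a\}$, $P=\{c\}$, $Q=\{b\}$ reduces to
$$s'(1+s)=f'_K+s\,g'_K .$$
Hence $f_K=g_K=s$, and $R[K]=1+6s+4s^2=1+6\theta+10\theta^2+\cdots$. This violates Lemma 1(b).

So the graph is complete, and all coefficients below the top are those of Solution (III). Compare with (III) in Eq. (8), taking $J=\emptyset$ and $U=K\setminus S$. We get $\bar\Delta=\Delta\not\equiv0$.

Put $\eta=(-1)^k$. Eq. (9) with $L=K\setminus\{a\}$ applies to $w=-1+\eta\Delta/s$ and reads $\dot w=(w+1)^2$. Therefore $\Delta=\eta s/(\kappa-\theta)$ for a constant $\kappa\neq0$, and
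$$R[K]=\frac{\kappa+\eta(2^k-\eta-\kappa)\,\theta+\eta\,\theta^2}{(1-\theta)(\kappa-\theta)} .$$
Lemma 1(b) gives $(2^k-\eta-\kappa)^2=(\kappa+\eta)^2$, that is, $\kappa=2^{k-1}-\eta$. This is Solution (IV), which is standard. The proof is complete. ∎

We now draw some consequences. For matrices of size $n\geq2$ the five words are linearly independent, so the Theorem applies to Okubo's ansatz. There $k=2$, and $\bar R$ is $R$ with the two colours exchanged. His first family consists of our (II) and the product of two equal solutions (I). His other two families are (V) with $m=2$. The only further regular solutions are:

- Solution (I) with $P_1=P_2=0$;
- Solution (VI) with $A=P_1P_2=0$;
- for $n=2$, Solution (III) and the rational product of two equal solutions (I).

More generally, let $V$ be a tensor product of $r$ matrix algebras, and allow all $4^r$ products of his four terms. The Theorem with $k=2r$ solves this ansatz completely. Solution (V) occurs there only with $m=2$, because $p$ and $p+1$ cannot both be squares of integers larger than 1.

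For a $q$-state Potts model, $n=\sqrt q$. The generator $e_1$ is $q^{-1/2}$ times the all-ones matrix on one spin, and $e_2=q^{1/2}\delta_{\sigma\sigma'}$ compares this spin with a neighbour. The five words are independent for $q\geq3$. So the Theorem lists all regular additive solutions of the star-triangle relation for $k$ layers of spins with symmetry $S_{q_1}\times\dots\times S_{q_k}$, $q_a\geq3$. In the loop formulation it covers all real $q_a>1$.

**Corollary 1.** *Let $k\geq3$ and $n_a=\sqrt q$ for all $a$, with $q>1$ and $q\neq4$. A regular solution that is invariant under all permutations of the colours is one of the following: $k$ decoupled copies of (I); the locked solution (I) with $B_1=K$; or a trivial solution with $R=1$ or $\bar R=1$.*

*Proof.* The cells are disjoint and are permuted among themselves. If there are none, the solution is of type (VI), and invariance forces $H=0$ or $\bar H=0$. If $K$ is a cell, it is of type (I), since the chain in (V) is not invariant. Otherwise each colour is a cell, and either no two colours are joined or all are. The latter case requires (III) or (IV), and hence $q=4$. ∎

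In particular, for $q\ne4$ the interacting critical point of [9] lies on no such family of solutions.

Okubo also considered a second ansatz, spanned by the flips of the left and of the right matrix indices. It too can be solved for any number of factors.

**Corollary 2.** *Let $V=\mathbb C^{N_1}\otimes\dots\otimes\mathbb C^{N_k}$ with all $N_a\geq3$, and let $\Pi_a$ be the flip in the $a$-th factor of $V\otimes V$. Every regular solution $R=\bar R$ in the algebra generated by the $\Pi_a$ is, up to a scalar function, a product of Yang solutions $1-\sigma_B\theta\prod_{a\in B}\Pi_a$ over disjoint sets $B$.*

*Proof.* On $V^{\otimes3}$ the flips generate $k$ copies of the group algebra of $S_3$ faithfully. We may therefore substitute $\Pi_a=1-e^a$ with $n_a=2$ and apply the Theorem. Solution (V) and non-trivial solutions (VI) are excluded by $R=\bar R$.

We may also substitute $\Pi_a=-1$ for all $a$ in a set $Z$. This shows that the ratios $R[Z\cup S]/R[Z]$ are the eigenvalues of a solution on the remaining colours. By the one-colour case, $R[Z\cup\{a\}]/R[Z]$ has at most one pole. This excludes cells with more than one colour, for which $s_\nu$ has infinitely many poles. It therefore also excludes (II).

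In a factor (IV), let $Z$ consist of all its colours except two. The resulting one-colour solutions have poles only at $\theta=\pm1$, and by Step 4 so does the two-colour solution. But its top eigenvalue has a pole at $\kappa\geq5$, a contradiction. Only (I) and (III) with single-colour cells remain, and these are Yang solutions. ∎

Finally, some condition such as (W) is necessary. Suppose that $K=J\sqcup D$, that all weights are non-zero, and that (W) fails both on $J$ and on $D$. By Eq. (2) there are non-zero idempotents $y\in\mathcal A_J$ and $z\in\mathcal A_D$ with $y^*[J]=z^*[D]=0$. The idempotents $\omega=zE^J/n_J$ and $\bar\omega=yE^D/n_D$ then satisfy
$$\omega_1\bar\omega_2\omega_1=\bar\omega_2\omega_1\bar\omega_2=0 .$$
Hence $R=1+(e^\theta-1)\omega$ and $\bar R=1+(e^\theta-1)\bar\omega$ solve Eq. (1). This solution has cells but no poles, so it is not standard. We have not classified the solutions at such weights. Nor have we treated non-regular solutions, or Ising spins ($q=2$), for which the five words are linearly dependent.
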